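# A short proof of the Nevo–Tarabykin theorem on spanning discs and cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevo and Tarabykin proved that every triangulation of the projective plane contains a spanning disc, every triangulation of the torus contains a spanning cylinder, and every triangulation of the Klein bottle contains a spanning cylinder or a spanning connected sum of two discs. We give a short proof of all three statements from textbook surface topology. It uses no irreducible triangulations, no edge contractions and no theorem on disjoint cycles. We also show that the second alternative for the Klein bottle cannot be dropped.

## 1. Introduction

A *triangulation* is a finite simplicial complex Δ homeomorphic to a closed connected surface. A subcomplex is *spanning* if it contains every vertex of Δ. Cycles and walks are taken in the graph of Δ, and cycles are simple. An *equator* of a triangulated Klein bottle is a cycle that splits it into two Möbius bands.

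If two triangulated discs intersect in exactly one closed triangle t, their *connected sum along t* is their union with the 2-face t deleted. A 2-dimensional complex is *pure* if it is a union of triangles. It is *strongly connected* if any two triangles are joined by a chain of triangles in which consecutive ones share an edge.

**Theorem.** *Let Δ be a triangulation of a surface M.*

1. *If M is the projective plane, then Δ contains a spanning disc. In fact, every disc that is a subcomplex of Δ lies in a spanning one.*
2. *If M is the torus, then Δ contains a spanning cylinder.*
3. *If M is the Klein bottle and Δ has no equator of length 3, then Δ contains a spanning cylinder. If Δ has an equator of length 3, then it contains a spanning connected sum of two discs along a triangle, and this complex is planar, pure and strongly connected.*

This contains the Main Theorem of Nevo and Tarabykin [8].

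### Previous proofs

The proof in [8] starts from the classification of the 2 + 21 + 29 irreducible triangulations of the three surfaces. It exhibits a subcomplex in each and follows it through vertex splits. Four of the Klein bottles need further arguments about pinched discs and the order of the splits.

Part 1 was also obtained by Nakamoto and Nozawa, as reported in [2]. Spanning planar subgraphs of more general graphs on these surfaces were found earlier in [4] and [1].

The simplest previous proof I know of part 2 is by Clinch et al. [2]. They obtain two disjoint noncontractible cycles from a theorem of Schrijver [10], which rests on the geometry of numbers. They then take a maximal cylinder. They do not reprove parts 1 and 3, and I know no proof of part 3 other than that of [8].

Lawrencenko and Negami [7, Theorem 12] proved the related fact that a triangulated Klein bottle has two disjoint meridians if and only if it has no equator of length 3. Their proof also uses the irreducible triangulations; see [11].

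### What is new

We keep the idea of a maximal subsurface from [2] and use it for all three surfaces (Lemma 1). The classification and Schrijver's theorem are both replaced by a red–blue colouring of the vertices (Lemma 2).

- On the torus, a shortest noncontractible cycle is red and everything else is blue.
- On the Klein bottle, the colour of a vertex is the parity of a shortest-path distance. This also reproves the harder direction of the Lawrencenko–Negami result in a few lines.

Lemma 2 is in the spirit of the proof that Hex has no draw [5]. Shortest-path potentials are a standard tool, and related systems of inequalities were used for disjoint cycles on surfaces by Schrijver [9]. No result of these papers is used below.

Sections 2–5 contain the whole proof. Section 6 gives an example that is not needed for it.

### Background

We use the classification of compact surfaces. In particular, a compact connected surface with nonempty boundary is a disc if χ > 0, and is a cylinder or a Möbius band if χ = 0. We also use basic homology, and the fact that a contractible simple closed curve bounds a disc [3, Theorem 1.7]. See [6] for general background.

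Let C be a noncontractible cycle on the torus or the Klein bottle. Cutting along C leaves a surface with χ = 0, with one or two boundary circles, and with no disc component. So the result is one of the following:

- a cylinder, in which case C is a *meridian*;
- one Möbius band, in which case C is a *longitude*;
- two Möbius bands, in which case C is an equator.

On the torus only meridians occur.

## 2. Filling in the vertices

A *subsurface* of Δ is a subcomplex S that is a connected surface with nonempty boundary. Its *complement* N is the subcomplex formed by the triangles not in S. Since vertex links in Δ are cycles, N is a surface with ∂N = ∂S = S ∩ N.

**Lemma 1.** *If the complement of a subsurface S is a cylinder or a Möbius band, then S lies in a spanning subsurface homeomorphic to S.*

*Proof.* Enlarge S as far as possible without changing the homeomorphism type of S or of its complement N. Then:

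> (∗) No disc that is a subcomplex of N meets ∂N in exactly a path of positive length.

Indeed, moving such a disc from N to S would only push their common boundary across a disc, which changes neither homeomorphism type.

Call an edge of N a *chord* if it is not in ∂N but both its ends are. Property (∗) has two consequences.

(a) *A triangle of N with an edge in ∂N has its third vertex in ∂N.* So each of its sides is a boundary edge or a chord. In particular a chord exists, since N is not a single triangle.

(b) *No chord separates N.* Cutting along a chord raises χ from 0 to 1. If there were two pieces, one would have χ > 0. It would be a disc bounded by the chord and a path in ∂N, contrary to (∗).

Now cut N along one chord. The result is connected and has χ = 1, so it is a disc. View it as a rectangle whose left and right sides are the two copies of the chord, and whose top and bottom come from ∂N.

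A chord with both ends on the top, or both on the bottom, would separate N. So all chords run from top to bottom. They divide the rectangle into discs, each bounded by two consecutive chords, a subpath of the top and a subpath of the bottom.

Let R be one of these discs. Its two subpaths are not both single vertices, because Δ has no parallel edges. So R contains an edge of ∂N, and with it the triangle of N on that edge. By (a), no side of this triangle enters the interior of R. Hence the triangle is all of R.

Thus every vertex of N lies in ∂N, and so in S. ∎

**Corollary.** *If a triangulated torus or Klein bottle has two disjoint meridians, then it has a spanning cylinder.*

*Proof.* Cutting along the first meridian gives a cylinder. The second lies in its interior and bounds no disc, so it splits this cylinder into two cylinders. These are complementary subsurfaces of Δ, and Lemma 1 applies. ∎

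## 3. Disjoint cycles from a colouring

**Lemma 2.** *Let Δ triangulate M, and let w: H₁(M; ℤ) → ℤ be a nonzero homomorphism. Suppose the vertices are coloured red and blue so that w vanishes on every monochromatic closed walk. Then there are a red noncontractible cycle and a blue noncontractible cycle.*

*Proof.* Let f: M → [0,1] be 0 at red vertices, 1 at blue vertices, and affine on each triangle. The set L = f⁻¹(1/2) is a finite disjoint union of simple closed curves.

A loop on which f < 1 is homotopic to a red closed walk: shrink the blue barycentric coordinates of its points to zero, rescaling the red ones. Likewise, a loop on which f > 0 is homotopic to a blue closed walk.

Among loops γ transverse to L with w(γ) ≠ 0, take one with the fewest crossings with L. It is not homotopic to a monochromatic closed walk, so it crosses some component λ of L. If λ bounded a disc, we could reroute one passage of γ through that disc to run just outside λ. This would reduce the number of crossings without changing w(γ). So λ is noncontractible.

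Since f = 1/2 on λ, this curve is homotopic both to a red closed walk and to a blue one. Each of these walks is noncontractible. Splitting it at repeated vertices yields a noncontractible cycle of the same colour. ∎

## 4. The projective plane and the torus

**Proof of part 1.** The complement of a disc in the projective plane is a Möbius band. Apply Lemma 1 to any disc in Δ, for instance a single triangle. ∎

**Proof of part 2.** Let C be a shortest noncontractible cycle. No edge joins two nonconsecutive vertices of C, since such an edge would split C into two shorter cycles, at least one of them noncontractible.

Colour the vertices of C red and all others blue. Let w be the algebraic intersection number with C. It is nonzero because C does not separate the torus. Blue closed walks miss C. Red closed walks run along C and can be pushed off it. So w vanishes on both kinds.

Lemma 2 gives two disjoint noncontractible cycles. They are meridians, and the Corollary applies. ∎

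## 5. The Klein bottle

We now prove part 3. Here H₁(M; ℤ) ≅ ℤ ⊕ ℤ/2. Fix a surjection w: H₁(M; ℤ) → ℤ. Then

$$
|w(C)|=\begin{cases}0&\text{if } C \text{ is contractible or a meridian},\\ 1&\text{if } C \text{ is a longitude},\\ 2&\text{if } C \text{ is an equator}.\end{cases}\tag{1}
$$

We recall why. For a meridian, the ends of the cylinder are glued with a reflection, since M is not a torus. Hence [C] = −[C]. In the last two cases, M is a union of two Möbius bands, and C is the core of one of them or their common boundary. If x and y are the classes of the cores, then H₁(M; ℤ) is the abelian group ⟨x, y | 2x = 2y⟩ and the boundary has class 2x. So w(x) = w(y) = ±1.

### Case A: there is no equator of length 3

Every cycle has length at least 3, and every equator has length at least 4. So (1) gives

$$
\operatorname{length}(C)\ \ge\ 2\,|w(C)|\qquad\text{for every cycle } C. \tag{2}
$$

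Fix a spanning tree with root r. For an edge directed from u to v, let ω(u,v) be the value of w on the closed walk that goes from r to u in the tree, crosses to v, and returns to r in the tree. Then ω(v,u) = −ω(u,v), and the sum of ω along any closed walk W is w(W).

Give a step from u to v the *cost* 1 − 2ω(u,v). By (2), every directed cycle has nonnegative cost. Going back and forth along an edge costs 2. Hence every closed walk has nonnegative cost, and the minimum cost d(v) of a walk from r to v is a well-defined integer.

For every edge uv we have

$$
d(v)\le d(u)+1-2\omega(u,v)\qquad\text{and}\qquad d(u)\le d(v)+1+2\omega(u,v).
$$

Together these say

$$
|\,d(v)-d(u)+2\omega(u,v)\,|\le 1. \tag{3}
$$

Colour v red if d(v) is even, and blue if d(v) is odd. If u and v have the same colour, the left side of (3) is even, so it is zero. That is, 2ω(u,v) = d(u) − d(v). Summing along a monochromatic closed walk W gives w(W) = 0.

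Lemma 2 now gives a red and a blue noncontractible cycle. They are disjoint and have w = 0, so by (1) they are meridians. The Corollary gives a spanning cylinder.

### Case B: there is an equator abc

Cap each of the two Möbius bands with a new triangle t = abc. This gives triangulations P₁ and P₂ of the projective plane whose intersection is t. By part 1, the closed star of a in P₁ lies in a spanning disc D₁ of P₁. Likewise, the closed star of b in P₂ lies in a spanning disc D₂ of P₂. Both discs contain t. Their connected sum X along t is a spanning subcomplex of Δ.

To see that X is planar, complete each Dᵢ to a sphere by attaching a disc along its boundary. The connected sum of these two spheres along t is a sphere, and X is a proper subset of it.

The triangles other than t in the first star form a fan from ab to ac. Those in the second star form a fan from ab to bc. The union F of these fans is strongly connected and contains all three edges of t. Hence X is pure. From any triangle of X, follow a chain of triangles in its disc Dᵢ towards t, and stop just before first reaching t. The last triangle has an edge in t, and hence in F. So X is strongly connected.

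This completes the proof of the Theorem. ∎

## 6. The second alternative is necessary

Delete one triangle from each of two copies of the six-vertex projective plane, and glue the copies along the resulting boundaries. This gives a Klein bottle Δ₀ with 9 vertices, 18 triangles and an equator abc. Subdivide each triangle into three by a *new* vertex. The resulting triangulation Δ has 27 vertices and 54 triangles.

**Proposition.** *No spanning subcomplex of Δ is a cylinder.*

*Proof.* The first step adapts a count from [2, Section 4]. Suppose S is a spanning cylinder with ℓ boundary edges. By Euler's formula S has 54 − ℓ triangles, so its complement N has ℓ triangles.

Each triangle of N contains exactly one new vertex, which lies on ∂S. Each new vertex lies in at most two triangles of N. At most ℓ/2 new vertices lie on ∂S, since no two are adjacent. As N has ℓ triangles, both bounds are tight. So old and new vertices alternate along ∂S, and each new boundary vertex lies in exactly one triangle of S. Call that triangle an *ear*.

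The old edge of an ear is interior to S. The other triangle on that edge is not an ear, since otherwise S would consist of these two triangles alone. So deleting the ears and undoing the subdivisions leaves a spanning cylinder S₀ of Δ₀.

The complement N₀ of S₀ has no interior vertex. Each of its triangles has exactly one boundary edge, namely the old edge of the ear it contained. A component of N₀ with k triangles therefore has k vertices and 2k edges. It has χ = 0, and k ≥ 5 because its graph is simple. Since Δ₀ has only 9 vertices, N₀ is connected. It has two boundary circles, so it is a cylinder.

The boundary of S₀ thus consists of two disjoint meridians. One of them meets abc in at most one vertex, so it lies in one of the two closed Möbius bands bounded by abc. A noncontractible loop in that band is homotopic to a nonzero multiple of the core, and so has w ≠ 0. This contradicts (1). ∎

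Clinch et al. [2, Conjecture 1.3] conjecture that every triangulation of Euler genus g contains a spanning triangulated sphere with g holes. If the subgraph keeps its inherited embedding, as in their theorems, the Proposition disproves this for the Klein bottle. We make no claim about the version in which the subgraph may be re-embedded.
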